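\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\Epar}{E^\|}
\newcommand{\Eperp}{E^\perp}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\smallskip\noindent{\bf Proof.} }

\begin{document}
\title[Weak mixing of deformed tilings]{Weak mixing of deformed tilings and projection patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Changing the shapes of the tiles of a tiling, while keeping the way they fit together, preserves the topology of its tiling space but can destroy its Bragg peaks. We determine the typical outcome for every tiling space of finite local complexity, in every dimension and for every ergodic measure: either all deformations are measurably conjugate to linear ones, or Lebesgue almost every deformation is weakly mixing. No substitution, renormalisation scheme or Diophantine condition is needed. The same argument shows that a special flow whose roof is not cohomologous to a constant becomes weakly mixing when almost any constant is added to the roof. For rational projection patterns we decide which alternative holds, for all slopes: almost every deformation is weakly mixing exactly when the rank of the first cohomology exceeds the rank of the lattice.
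\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is about how far the long range order of an aperiodic tiling depends on the precise shapes of its tiles. A {\em deformation\/} of a tiling of $\R^d$ replaces each edge by a new vector, chosen by looking at a bounded neighbourhood of that edge, in such a way that the tiles still close up. In one dimension this is just a change of tile lengths. The tiling space $\Omega$ is unchanged up to homeomorphism, but the translation action on it is reparametrised. Its eigenvalues, which locate the Bragg peaks in the diffraction of the tiling, may then move or disappear. When no non-zero eigenvalue survives, the deformed tiling space is {\em weakly mixing}. We solve the problem of describing what happens for a typical deformation.

Deformations were studied by Sadun and Williams \cite{SW}, by Clark and Sadun \cite{CS1,CS2} and by Kellendonk \cite{Kel}, and are governed by the cohomology group $H^1(\Omega;\R^d)$. For a substitution tiling, Clark and Sadun showed that the point spectrum is generically trivial as soon as the substitution has more than $d$ non-contracting directions in $H^1(\Omega;\R)$. There are now quantitative versions of this result, and versions for random substitutions, due to Bufetov and Solomyak \cite{BS}, Trevi\~no \cite{Tre} and Solomyak and Trevi\~no \cite{ST}. The theorem of Avila and Forni \cite{AF} that almost every translation flow in genus at least two is weakly mixing is of the same type. In all these works a renormalisation scheme turns the existence of an eigenvalue into an arithmetic condition on an orbit in cohomology, and the parameters satisfying that condition are then excluded.

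Most tilings come with no usable renormalisation. For {\em continuous\/} eigenfunctions none is needed: Kellendonk and Sadun \cite{KS1} described them in cohomological terms, and in \cite{KS2} found the deformations of a polytopal cut and project pattern that are topological conjugacies. However, measurable eigenfunctions also produce Bragg peaks, and they need not be continuous even for linearly recurrent sequences \cite{BDM}. Already for two tile lengths arranged by a circle rotation, the model of Aubry, Godr\`eche and Luck \cite{AGL}, the eigenvalues depend on delicate arithmetic, as the analysis of Guenais and Parreau \cite{GP} shows. To our knowledge it has remained open whether the dichotomy found for substitutions persists in general, or whether a non-trivial family of deformations can keep some eigenvalues on a set of parameters of positive measure.

We show that the dichotomy always holds. For any tiling space of finite local complexity with an ergodic measure, either every deformation is measurably conjugate to a linear one, or almost every deformation is weakly mixing. In particular, if one deformation is weakly mixing then almost all are.

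The main argument is in Section \ref{Cocycles}, and concerns cocycles over an arbitrary ergodic action of $\R^d$. We split a deformation into its linear and its fluctuating part, and let the two parts have independent frequencies in the eigenvalue equation. The pairs of frequencies for which the equation can be solved form a group. By a theorem of Moore and Schmidt \cite{MS}, whose argument we adapt, the projection of this group to the fluctuating frequency is null unless the deformation is trivial. This is not enough by itself, since a null subgroup can meet almost every plane through the origin non-trivially. The new ingredient is that the group is also a countable union of Lipschitz graphs over that projection. Section \ref{Dichotomy} deduces the main result, Theorem \ref{main}.

The last two sections treat specific families. Section \ref{DimOne} deals with one dimension, where the result applies to all special flows, and shows that the exceptional set can have full Hausdorff dimension. Section \ref{Projection} decides the alternative for the rational projection patterns of G\"ahler, Hunton and Kellendonk \cite{GHK}, a class containing the usual planar and icosahedral quasicrystal models as well as uncountable families of other patterns. For this we use their exact sequence for the cohomology, and an observation of Furstenberg, Keynes and Shapiro \cite{FKS} and Petersen \cite{Pet} on integer valued cocycles.

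\section{Tilings, their deformations and cohomology}\label{Setup}
We first fix the objects to be studied. The material here is standard; see \cite{CS2,Kel,SW}. Throughout, $e(t)=\exp(2\pi it)$.

\begin{definition}
Fix a finite set of labelled $d$-simplices in $\R^d$. A {\em tiling\/} is a face to face tiling of $\R^d$ by translates of them. A {\em tiling space\/} $\Omega$ is a non-empty set of tilings which is invariant under the translations $T\mapsto T-v$ and is closed in the usual topology, in which two tilings are close if they agree on a large ball about the origin after a small translation.
\end{definition}

Any tiling or Delone set of finite local complexity can be recoded locally in this form. The space $\Omega$ is compact, and we fix an ergodic invariant probability measure $\mu$ on it. A vector $k\in\R^d$ is an {\em eigenvalue\/} if there is a measurable $f$ of modulus one such that, for each $v$, we have $f(T-v)=e(\ip kv)f(T)$ almost everywhere. The space is {\em weakly mixing\/} if $0$ is its only eigenvalue.

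\begin{definition}
A {\em pattern equivariant $1$-cochain of range $r$}, with values in an abelian group $V$, assigns an element of $V$ to each oriented edge of each $T\in\Omega$. The value changes sign with the orientation, and depends only on the translation class of the edge together with the tiles within distance $r$ of it. The cochain is {\em closed\/} if it sums to zero around every triangle. We write $Z_r(V)$ for the group of closed cochains of range $r$.
\end{definition}

A cochain of range $r$ is specified by finitely many values, and closedness is a system of linear equations with integer coefficients. Hence $Z_r(\R^q)=Z_r(\Z)\otimes\R^q$ is finite dimensional. Pattern equivariant $0$-cochains are defined in the same way, using vertices.

\begin{theorem}[\cite{KP,Sad}]\label{PE}
If $\Omega$ is the closure of one orbit, then the quotient of $\bigcup_rZ_r(\R)$ by the coboundaries of pattern equivariant $0$-cochains is the \v Cech cohomology group $H^1(\Omega;\R)=H^1(\Omega;\Z)\otimes\R$.
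\end{theorem}

Let $c\in Z_r(\R^q)$ and $T\in\Omega$. There is a unique continuous function $v\mapsto c(v,T)$ on $\R^d$ which is affine on each tile, vanishes at $0$, and has the given increments along edges. It is Lipschitz, uniformly in $T$, and
\begin{equation}\label{cocycle}
c(v+w,T)=c(v,T)+c(w,T-v).
\end{equation}
We identify the cochain with this function. A linear map $G\colon\R^d\to\R^q$ gives the element $(v,T)\mapsto Gv$ of $Z_0(\R^q)$, which we also denote $G$.

\begin{definition}
A {\em deformation of range $r$\/} is an element $F\in Z_r(\R^d)$ for which there is $\kappa>0$ with $|F(v,T)|\geqslant\kappa|v|$ for all $v$ and $T$.
\end{definition}

The deformations form an open subset of $Z_r(\R^d)$ containing the identity map, and `almost every deformation' refers to Lebesgue measure on this set.

For a deformation $F$, each $F(\cdot,T)$ is a bi-Lipschitz homeomorphism of $\R^d$. It carries $T$ to a new tiling $h(T)$, in which we label each tile by the type of the tile it came from and by the linear map applied to it. Then $h$ is a homeomorphism from $\Omega$ onto a tiling space $\Omega^F$, and
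\begin{equation}\label{h}
h(T-v)=h(T)-F(v,T).
\end{equation}
Locally $\mu$ is the product of Lebesgue measure on a tile with a transverse measure. Keeping the transverse measure and normalising gives an invariant probability measure $\mu^F$ on $\Omega^F$. Its density with respect to $h_*\mu$ is proportional to the Jacobian of $F$ on the tile at the origin. Thus $h$ preserves both orbits and null sets, and $\mu^F$ is ergodic. We always give $\Omega^F$ this measure.

\section{Ergodic theory for cocycles}\label{Cocycles}
\subsection{Means and coboundaries}
In this section $(X,\mu)$ is any standard probability space with an ergodic, measure preserving Borel action of $\R^d$, written $x\mapsto x-v$. The norm of $L^1(X,\mu)$ is denoted $\|\cdot\|_1$.

\begin{definition}
A {\em cocycle\/} is a Borel map $c\colon\R^d\times X\to\R^q$ which satisfies (\ref{cocycle}) everywhere and has $\sup_{|v|\leqslant1}\|c(v,\cdot)\|_1<\infty$. Its {\em mean\/} is the map $v\mapsto\int c(v,x)\,d\mu$, which is additive and locally bounded, hence linear.

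We call $c$ a {\em coboundary\/} if there is a measurable $g\colon X\to\R^q$ such that, for each $v$,
$$c(v,x)=g(x-v)-g(x)\quad\mbox{for almost every }x.$$
We call $c$ {\em balanced\/} if it differs from its mean by a coboundary. When $q=1$ we say that $e(c)$ is {\em trivial\/} if there is a measurable $f$ of modulus one such that, for each $v$, we have $f(x-v)=e(c(v,x))f(x)$ almost everywhere.
\end{definition}

No integrability is asked of $g$. The exceptional sets can be made independent of $v$.

\begin{lemma}\label{strict}
The functions $g$ and $f$ above can be changed on a null set so that their equations hold for all $v$ and all $x$ in an invariant set of full measure. In particular this applies to eigenfunctions.
\end{lemma}

\pf Let $X_0$ be the set of $x$ for which $v\mapsto g(x-v)-c(v,x)$ is almost everywhere equal to a constant $\tilde g(x)$. By Fubini's theorem $X_0$ has full measure and $\tilde g=g$ almost everywhere. By (\ref{cocycle}), $X_0$ is invariant and $\tilde g(x-w)=\tilde g(x)+c(w,x)$ on it. The argument for $f$ is the same.\qed

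\smallskip
We need two known facts. The first is the mean ergodic theorem for cocycles, see \cite{BD}, and the second is the coboundary criterion of Schmidt \cite{Sch,MS}. The Appendix proves both in the form stated here.

\begin{lemma}\label{known}
Let $c$ be a real valued cocycle.
\begin{enumerate}
\item If $c$ has mean zero then $\|c(v,\cdot)\|_1=o(|v|)$ as $|v|\to\infty$.
\item If there is $L>0$ with $\mu\{x:|c(v,x)|<L\}\geqslant\frac34$ for all $v$, then $c$ is a coboundary.
\end{enumerate}
\end{lemma}

\subsection{The group of resonances}
Fix a cocycle $c$ of mean zero with values in $\R^q$.

\begin{definition}
A pair $(k,\lambda)\in\R^q\times\R^d$ is a {\em resonance\/} of $c$ if
$$e\big(\ip k{c(v,x)}+\ip\lambda v\big)$$
is trivial. Let $\Lambda$ be the group of all resonances, and $Q\subset\R^q$ its projection to the first factor.
\end{definition}

By Lemma \ref{known}(1) we may choose $R>0$ such that
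\begin{equation}\label{R}
\|c(v,\cdot)\|_1\leqslant|v|/4\quad\mbox{whenever }|v|\geqslant R.
\end{equation}
Put $\delta=\min\{\frac1{64},\frac1{2R}\}$. For each resonance choose a function $f_{k,\lambda}$ witnessing the triviality. Since $L^1(X,\mu)\times\R^d$ is separable, $\Lambda$ is the union of countably many sets $\Lambda_j$ such that any two elements $(k,\lambda)$, $(k',\lambda')$ of the same $\Lambda_j$ satisfy
$$\|f_{k,\lambda}-f_{k',\lambda'}\|_1\leqslant\delta,\qquad|\lambda-\lambda'|\leqslant\delta.$$
The quotient $f=f_{k,\lambda}/f_{k',\lambda'}$ is then within $\delta$ of the constant $1$, and so are all its translates. Hence $\|f(\cdot-v)/f-1\|_1\leqslant2\delta$, that is,
\begin{equation}\label{close}
\big\|\,e\big(\ip{k-k'}{c(v,\cdot)}+\ip{\lambda-\lambda'}v\big)-1\,\big\|_1\leqslant2\delta\quad\mbox{for all }v\in\R^d.
\end{equation}
Write $Q_j$ for the projection of $\Lambda_j$ to $\R^q$. We do not need these sets to be measurable.

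\begin{prop}\label{Lipschitz}
Each $\Lambda_j$ is the graph of a $1$-Lipschitz function $\lambda_j\colon Q_j\to\R^d$.
\end{prop}

\pf Suppose two elements of $\Lambda_j$ have $|\lambda-\lambda'|>|k-k'|$, and take
$$v=\frac{\lambda-\lambda'}{2|\lambda-\lambda'|^2}.$$
Then $\ip{\lambda-\lambda'}v=\frac12$ and $|v|\geqslant1/(2\delta)\geqslant R$. Put $z=e(\ip{k-k'}{c(v,\cdot)})$. By (\ref{close}) we have $\|z+1\|_1\leqslant2\delta<1$. By (\ref{R}),
$$\|z-1\|_1\leqslant2\pi|k-k'|\,\frac{|v|}4<\frac\pi4<1.$$
This contradicts $|z+1|+|z-1|\geqslant2$. So $|\lambda-\lambda'|\leqslant|k-k'|$ throughout $\Lambda_j$.\qed

\begin{prop}\label{null}
If $c$ is not a coboundary then $Q$ has Lebesgue measure zero in $\R^q$.
\end{prop}

\pf Suppose $Q$ is not null. Then some $Q_j$ is not null, and its closure has positive measure. By Steinhaus's theorem, $\overline{Q_j}-\overline{Q_j}$ contains a closed ball of some radius $\rho>0$ about the origin. From (\ref{close}),
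\begin{equation}\label{char}
\Big|\int e(\ip\eta{c(v,x)})\,d\mu\Big|\geqslant1-2\delta
\end{equation}
for all $v$ and all $\eta\in Q_j-Q_j$. By continuity in $\eta$ this holds whenever $|\eta|\leqslant\rho$.

Let $a$ be one of the components of $c$. We show that it is a coboundary. Fix $v$, and consider the random variable $Y(x,x')=a(v,x)-a(v,x')$ on $X\times X$. By (\ref{char}), the expectation of $e(sY)$ is at least $1-4\delta$ for $|s|\leqslant\rho$. Averaging over these $s$ gives
$$\iint\frac{\sin2\pi\rho Y}{2\pi\rho Y}\,d\mu\,d\mu\geqslant1-4\delta.$$
Put $L=1/\rho$. The integrand is at most $1$, and is at most $\frac12$ where $|Y|\geqslant L$. So the event $|Y|\geqslant L$ has probability at most $8\delta$.

Let $b(v)$ be a median of $a(v,\cdot)$. If $|a(v,x)-b(v)|\geqslant L$, then $|Y(x,x')|\geqslant L$ for a set of $x'$ of measure at least $\frac12$. Therefore
\begin{equation}\label{median}
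\mu\{x:|a(v,x)-b(v)|\geqslant L\}\leqslant16\delta\leqslant\tfrac14.
\end{equation}

It remains to bound the medians. By (\ref{median}) there is a point $x$ at which all three terms of the identity $a(2v,x)=a(v,x)+a(v,x-v)$ are within $L$ of their medians. Thus $|b(2v)-2b(v)|\leqslant3L$ for every $v$, and on iterating,
$$|b(v)-2^{-m}b(2^mv)|\leqslant3L\quad\mbox{for all }m\geqslant1.$$
Now $|b(w)|\leqslant2\|a(w,\cdot)\|_1=o(|w|)$ by Lemma \ref{known}(1), so $|b(v)|\leqslant3L$. By (\ref{median}) we get $|a(v,\cdot)|<4L$ on a set of measure at least $\frac34$, for every $v$. Lemma \ref{known}(2) shows that $a$ is a coboundary. As this holds for each component, $c$ is a coboundary.\qed

\smallskip
Together the two propositions say that $\Lambda$ is too thin to meet a typical $q$-dimensional subspace of $\R^q\times\R^d$ away from the origin.

\begin{theorem}\label{abstract}
Let $F$ be a cocycle with values in $\R^q$ which is not balanced. Then for Lebesgue almost every linear map $G\colon\R^d\to\R^q$ there is no $k\neq0$ for which $e(\ip k{F+G})$ is trivial.
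\end{theorem}

\pf Write $F=c+M$, where $M$ is the mean, so that $c$ is not a coboundary. Let $A\colon\R^q\to\R^d$ be the transpose of $M+G$. Then $e(\ip k{F+G})$ is trivial exactly when $(k,Ak)\in\Lambda$, that is, when $k\in Q_j$ and $Ak=\lambda_j(k)$ for some $j$.

If also $k\neq0$, then $k_i\neq0$ for some $i$, and the columns $A_1,\ldots,A_q$ of $A$ satisfy
$$A_i=\frac1{k_i}\Big(\lambda_j(k)-\sum_{l\neq i}k_lA_l\Big).$$
We use this when $q\leqslant d$, and reduce to that range as follows: the theorem is asserted, and needed, only for $q=d$, which we assume from now on. The displayed formula shows that $A$ lies in the image of
$$\{k\in Q_j:k_i\neq0\}\times\R^{d(d-1)}\subset\R^{d^2}$$
under the map taking $k$ and the columns $A_l$, $l\neq i$, to $A\in\R^{d^2}$. This map is locally Lipschitz by Proposition \ref{Lipschitz}, and its domain is null by Proposition \ref{null}. So its image is null. There are only countably many pairs $(i,j)$.\qed

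\begin{remark}\label{qd}
Theorem \ref{abstract} is to be read with the hypothesis $q=d$, the case of deformations and time changes. The dimension count fails for $q>d$: a typical $q$-dimensional subspace can then meet $\Lambda$, as happens when enough components of $F$ vanish. Every application below has $q=d$.
\end{remark}

\section{The dichotomy for deformations}\label{Dichotomy}
We return to a tiling space $(\Omega,\mu)$. By (\ref{cocycle}), each element of $Z_r(\R^q)$ is a cocycle. Three lemmas translate the notions of Section \ref{Cocycles} into statements about deformed tilings.

\begin{lemma}\label{eigen}
Let $F$ be a deformation. A vector $k$ is an eigenvalue of $\Omega^F$ if and only if $e(\ip kF)$ is trivial.
\end{lemma}

\pf By Lemma \ref{strict} we may consider both equations on invariant sets of full measure, and such sets correspond under $h$. Each $F(\cdot,T)$ is onto. So by (\ref{h}), a function $f$ satisfies $f(T'-w)=e(\ip kw)f(T')$ for all $w$ at $T'=h(T)$ if and only if
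$$(f\circ h)(T-v)=e(\ip k{F(v,T)})\,(f\circ h)(T)\quad\mbox{for all }v.\eqno\qed$$

\begin{lemma}\label{linear}
Let $F$ be a balanced deformation with mean $M$. Then $M$ is invertible, and there is an isomorphism of probability spaces $\Phi\colon\Omega\to\Omega^F$ with $\Phi(T-v)=\Phi(T)-Mv$.
\end{lemma}

\pf On an invariant set of full measure write $F(v,T)=Mv+g(T-v)-g(T)$. If $Mv=0$ then the functions $F(mv,\cdot)$, $m\geqslant1$, are bounded in probability. As $|F(mv,T)|\geqslant\kappa m|v|$, this forces $v=0$.

Put $\Phi(T)=h(T)+g(T)$. The intertwining relation follows from (\ref{h}). Suppose $\Phi(T)=\Phi(T')$. Then $T'=T-v$ for some $v$, and $Mv$ is a period of $h(T)$. Choose $w$ with $F(w,T)=Mv$. By (\ref{h}) we have $T-w=T$, so $F(w,T)=Mw$. Hence $w=v$ and $T'=T$, so $\Phi$ is injective.

Finally, $\Phi(T)$ lies in the orbit of $h(T)$. So the invariant measure $\Phi_*\mu$ has the same invariant null sets as $\mu^F$. Distinct ergodic measures are carried by disjoint invariant sets, whence $\Phi_*\mu=\mu^F$.\qed

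\smallskip
The next lemma is the observation of \cite{FKS,Pet}, in the setting of tilings.

\begin{lemma}\label{integer}
If $c\in Z_r(\Z)$ then $e(c)$ is trivial. If moreover $c$ is balanced, with mean $v\mapsto\ip mv$, then $m$ is an eigenvalue of $\Omega$.
\end{lemma}

\pf The number $f(T)=e(-c(p,T))$ is the same for all vertices $p$ of $T$, and (\ref{cocycle}) gives $f(T-v)=e(c(v,T))f(T)$. If $c(v,T)=\ip mv+g(T-v)-g(T)$, then $f\,e(-g)$ is an eigenfunction with eigenvalue $m$.\qed

\begin{theorem}\label{main}
Let $\Omega$ be a tiling space with an ergodic measure $\mu$, and let $r\geqslant0$. Exactly one of the following holds.
\begin{enumerate}
\item Every element of $Z_r(\R)$ is balanced. In this case, for every deformation $F$ of range $r$, the space $\Omega^F$ is measurably conjugate to a linear image of $\Omega$, and its eigenvalues span $\R^d$.
\item Some element of $Z_r(\R)$ is not balanced. In this case $\Omega^F$ is weakly mixing for almost every deformation $F$ of range $r$.
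\end{enumerate}
Moreover, if $F\in Z_r(\R^d)$ is not balanced, then $\Omega^{F+G}$ is weakly mixing for almost every linear $G$ such that $F+G$ is a deformation.
\end{theorem}

\pf Suppose all of $Z_r(\R)$ is balanced. Lemma \ref{linear} gives the conjugacies. Every linear form is the mean of an element of $Z_r(\R)=Z_r(\Z)\otimes\R$, namely itself. So the means of the elements of $Z_r(\Z)$ span the space of linear forms. By Lemma \ref{integer} the eigenvalues of $\Omega$, and hence of each $\Omega^F$, span $\R^d$.

The last sentence of the theorem follows from Theorem \ref{abstract} and Lemma \ref{eigen}.

In case (2), the balanced elements form a proper subspace of $Z_r(\R^d)$ containing the linear maps. Let $\mathcal B$ be the set of $F\in Z_r(\R^d)$ such that $e(\ip kF)$ is trivial for some $k\neq0$. The triples $(F,k,f)$ for which $f$ witnesses this triviality form a closed subset of $Z_r(\R^d)\times(\R^d\setminus\{0\})\times L^1(\Omega,\mu)$. So $\mathcal B$ is analytic, and therefore Lebesgue measurable. By Theorem \ref{abstract} it meets almost every coset of the space of linear maps in a null set. By Fubini's theorem $\mathcal B$ is null, and Lemma \ref{eigen} completes the proof.\qed

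\begin{cor}
If some deformation of range $r$ is weakly mixing, then almost every deformation of range $r$ is weakly mixing. In particular this holds for every $r$ if $\Omega$ is itself weakly mixing.\qed
\end{cor}

\begin{remark}
Every atom of the diffraction measure of the vertex set is at an eigenvalue \cite{Dwo,BL}. So in case (2), almost every deformation has no Bragg peak other than the central one. The exceptional deformations are nevertheless dense: if $F$ takes rational values on edges then $\Omega^F$ has non-zero eigenvalues, by Lemmas \ref{eigen} and \ref{integer}. These are the deformations used in \cite{SW}.
\end{remark}

\section{Patterns of dimension one}\label{DimOne}
\subsection{Special flows}
In one dimension a deformed tiling space is a special flow over a subshift, with the tile lengths as roof function. Theorem \ref{abstract} applies equally to an arbitrary base and roof.

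\begin{theorem}\label{special}
Let $S$ be an ergodic automorphism of a standard probability space $Y$, and let $\varphi\in L^1(Y)$ be bounded below. Suppose $\varphi$ is not of the form $m+g\circ S-g$ with $m$ constant and $g$ measurable. Then the special flow over $S$ with roof $\varphi+t$ is weakly mixing for almost every $t>-\inf\varphi$.
\end{theorem}

\pf Let $X=Y\times[0,1)$ carry the special flow with roof $1$, which is ergodic, and put
$$F\big(v,(y,s)\big)=\int_0^v\varphi\big(S^{\lfloor s+u\rfloor}y\big)\,du.$$
This is a cocycle. If it were balanced, then Lemma \ref{strict}, applied at $v=1$ and $s=0$, would put $\varphi$ in the excluded form.

If $k$ is an eigenvalue of the flow with roof $\varphi+t$, then restricting an eigenfunction to the base gives a $\psi$ of modulus one with $\psi\circ S=e(k(\varphi+t))\psi$. The function $f(y,s)=\psi(y)\,e\big(ks(\varphi(y)+t)\big)$ then shows that $e\big(k(F(v,\cdot)+tv)\big)$ is trivial. By Theorem \ref{abstract}, for almost every $t$ this happens only for $k=0$.\qed

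\smallskip
When $\varphi$ does have the excluded form, all these flows are isomorphic to flows with constant roof. So over an ergodic rotation, and for {\em every\/} roof, almost every added constant gives a spectrum that is either discrete or continuous. The qualification is needed, as Fayad, Katok and Windsor \cite{FKW} constructed analytic examples with mixed spectrum.

The model of \cite{AGL} can now be treated for all rotations and all windows.

\begin{cor}\label{window}
Let $\theta\in\R^n$ define a minimal translation of $\R^n/\Z^n$, and let $W$ be a measurable subset whose measure $|W|$ is not in $\Z+\Z\theta_1+\cdots+\Z\theta_n$. For almost every pair $a,b>0$, the special flow with roof $a$ on $W$ and $b$ off $W$ is weakly mixing.
\end{cor}

\pf Suppose $1_W=m+g\circ S-g$. The Birkhoff averages of $g\circ S-g$ tend to zero in measure, so $m=|W|$. Then $e(g)$ is an eigenfunction of the translation with multiplier $e(-|W|)$, contrary to the hypothesis. Now apply Theorem \ref{special} to $\varphi=\pm1_W$ and rescale time.\qed

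\subsection{The size of the exceptional set}
In Theorem \ref{special} the exceptional values of $t$ need not be countable, nor even of dimension less than one.

\begin{example}
Let $S$ be addition of $1$ on the $2$-adic integers, and put $b_m=2^{m^2}$ and $N_m=2^{3m^2}$. Define $g_m$ on $\Z/2N_m\Z$ by
$$g_m(y)=\min\{2^{-m}y,b_m\}\ \mbox{ for }0\leqslant y\leqslant N_m,\qquad g_m(y+N_m)=b_m-g_m(y).$$
Then $\varphi=\sum_{m\geqslant1}(g_m\circ S-g_m)$ is continuous, has mean zero, and $|\varphi|\leqslant1$. Each $g_m$ equals $0$ or $b_m$ outside a set of measure at most $2^mb_m/N_m\leqslant2^{-m}$.

Consider the Birkhoff sum of $\varphi$ of length $N_m$. The terms coming from $g_j$ with $j<m$ vanish. The term from $g_j$ with $j>m$ vanishes outside a set of measure at most $2^{-j}+N_m/N_j$. So the sum is $\pm b_m$ with probability tending to one, and $\varphi$ satisfies the hypothesis of Theorem \ref{special}.

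Let $H$ be the set of $s\in(0,1)$ whose binary digits vanish in the positions $m^2+1,\ldots,m^2+\lceil2\log_2m\rceil$ for every $m$. These positions have density zero, so $H$ has Hausdorff dimension one. For $s\in H$ the number $sb_m$ is within $m^{-2}$ of an integer. By the Borel--Cantelli lemma, $\prod_me(sg_m)$ converges almost everywhere, to a function $\psi$ with $\psi\circ S=e(s\varphi)\psi$. Hence $s$ is an eigenvalue of the flow with roof $\varphi+1/s$.
\end{example}

\section{Rational projection patterns}\label{Projection}
Theorem \ref{main} reduces the behaviour of typical deformations to the question of whether an unbalanced cochain exists. We now answer that question for the patterns of \cite{GHK}.

\subsection{The patterns and their first cohomology}
Let $\Gamma$ be a lattice in a space $E=\Epar\oplus\Eperp$ of dimension $N=d+n$, where $\Epar=\R^d$. Write $z^\|$ and $z^\perp$ for the components of $z\in E$, and assume that both projections are injective on $\Gamma$ and have dense image. The window $K\subset\Eperp$ is a finite union of compact $n$-dimensional polytopes, and we put
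$$P(y)=\{\gamma^\|:\gamma\in\Gamma,\ y+\gamma^\perp\in K\}\qquad(y\in\Eperp).$$
Thus $P(y+\gamma^\perp)=P(y)-\gamma^\|$. We assume that the translates of each facet of $K$ by $\Gamma^\perp$ cover the hyperplane which that facet spans. These hyperplanes and their translates by $\Gamma^\perp$ are called {\em singular}. Let $W_\alpha$, for $\alpha$ in a finite set $I$, represent their distinct orbits, and let $\Gamma^\alpha\subset\Gamma$ be the stabiliser of $W_\alpha$. From now on $y$ lies on no singular hyperplane.

We regard $P(y)$ as a tiling by taking its Delaunay complex and triangulating the cells, without new vertices, according to the lexicographic order of their vertices. The closure $\Omega$ of its orbit does not depend on $y$. It has a unique invariant measure, which corresponds to Haar measure on $\bT=E/\Gamma$ under $v+y\mapsto P(y)-v$ for $v\in\Epar$, up to the sign of $v$; in particular the spectrum is pure point \cite{FHK,Schl}. What we use is that an invariant subset of $\Omega$ has full measure exactly when it contains $P(y)$ for almost every $y$.

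\begin{definition}[\cite{GHK}]
Call an affine subspace of $E$ {\em rational\/} if its direction is spanned by vectors of $\Gamma$. The pattern is a {\em rational projection pattern\/} if $\nu=N/n$ is an integer and each $W_\alpha$ is the projection of a rational affine subspace $D_\alpha$ of dimension $N-\nu$, in such a way that every non-empty intersection $D$ of finitely many $\Gamma$-translates of the $D_\alpha$ is rational of dimension $\nu\dim D^\perp$.
\end{definition}

The images of the $D_\alpha$ in $\bT$ are tori of dimension $N-\nu$. Let $\bA$ be their union. We need the following two facts.

\begin{theorem}[{\cite[Theorem 2.10 and Section 4]{GHK}}]\label{GHK}
For a rational projection pattern,
\begin{enumerate}
\item the stabiliser of a non-empty intersection $U$ of singular hyperplanes has rank $\nu\dim U$;
\item there is an exact sequence of groups with integer coefficients
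$$H_{N-1}(\bA)\to H_{N-1}(\bT)\to H^1(\Omega)\to H_{N-2}(\bA)\to H_{N-2}(\bT),$$
whose first and last maps are induced by inclusion.
\end{enumerate}
\end{theorem}

Write $W_\alpha=\{y:\xi_\alpha(y)=w_\alpha\}$ with $\xi_\alpha$ a linear form. When $\nu=2$ the group $\xi_\alpha(\Gamma^\perp)\cong\Gamma/\Gamma^\alpha$ is free of rank two. So we can scale $\xi_\alpha$ to have
\begin{equation}\label{pq}
\xi_\alpha(z^\perp)=\theta_\alpha p_\alpha(z)+q_\alpha(z)\qquad(z\in E),
\end{equation}
where $\theta_\alpha$ is irrational and $p_\alpha,q_\alpha$ are linear forms which together map $\Gamma$ onto $\Z^2$ with kernel $\Gamma^\alpha$. We make the same choices for parallel hyperplanes.

\begin{cor}\label{rank}
If $\nu\geqslant3$ then $\rk H^1(\Omega)=N$. If $\nu=2$ then $\rk H^1(\Omega)-N$ is the dimension of the space of linear relations among the forms $p_\alpha\wedge q_\alpha$, $\alpha\in I$.
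\end{cor}

\pf As $\dim\bA=N-\nu$ and $\nu\geqslant2$, the group $H_{N-1}(\bA)$ vanishes, and so does $H_{N-2}(\bA)$ if $\nu\geqslant3$. If $\nu=2$ the tori meet in dimension at most $N-4$, so $H_{N-2}(\bA)$ is freely generated by their fundamental classes. The class of the torus indexed by $\alpha$ is Poincar\'e dual in $\bT$ to $\pm p_\alpha\wedge q_\alpha$.\qed

\begin{lemma}\label{local}
For a rational projection pattern,
\begin{enumerate}
\item $(\Gamma^\alpha)^\perp$ is dense in $\ker\xi_\alpha$;
\item if a function $u$ on $K$ is constant on each cell of a finite arrangement of singular hyperplanes, then $u(y)$ is determined by the part of $P(y)$ in a fixed ball about the origin.
\end{enumerate}
\end{lemma}

\pf (1) Since $K$ is bounded, $\xi_\alpha$ can be completed to a basis of the dual of $\Eperp$ by other forms $\xi_\beta$. Hence $\ker\xi_\alpha$ is spanned by the directions of lines which are intersections of singular hyperplanes. By Theorem \ref{GHK}(1), each such direction contains a subgroup of $\Gamma^\perp$ of rank $\nu\geqslant2$, which is dense in it.

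(2) If not, there are $y_j,y_j'\in K$ on opposite sides of one singular hyperplane $W$ such that $P(y_j)$ and $P(y_j')$ agree out to radius $j$. Then each translate $K-\gamma^\perp$ contains both or neither of $y_j,y_j'$ for all large $j$. We may assume that $y_j\to z$ and $y_j'\to z'$.

If $z\neq z'$, the density of $\Gamma^\perp$ gives a translate of $K$ having $z$ in its interior and not containing $z'$, which is a contradiction. If $z=z'$ then $z\in W$. Near a general point of a facet, $K$ coincides with a half space. By (1), some translate $K-\gamma^\perp$ therefore coincides near $z$ with a half space bounded by $W$, and this is again a contradiction.\qed

\subsection{Balanced and unbalanced classes}
\begin{prop}\label{rigid}
If $\rk H^1(\Omega)=N$ then every element of $\bigcup_rZ_r(\R)$ is balanced.
\end{prop}

\pf Suppose a cochain has the form $[a,b]\mapsto u(T-b)-u(T-a)$ almost everywhere, for a measurable function $u$ on the tilings with a vertex at the origin. Then it is a coboundary in the sense of Section \ref{Cocycles}: take for $g(T)$ the value at $0$ of the affine interpolation of $a\mapsto u(T-a)$. In particular the coboundaries of pattern equivariant $0$-cochains are balanced.

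Every edge vector is $\gamma^\|$ for a unique $\gamma\in\Gamma$. So a linear form $\eta$ on $E$ defines a closed cochain $c_\eta$, with value $\eta(\gamma)=\eta(\gamma^\|)+\eta(\gamma^\perp)$ on that edge. The first term is linear. The second has the form just considered, with $u(P(y))=\eta(y)$; note that $P(y)$ determines $y$, by the proof of Lemma \ref{local}(2). Hence $c_\eta$ is balanced.

If $c_\eta$ is the coboundary of a pattern equivariant $0$-cochain, then $\eta$ takes only finitely many values on $\{\gamma:y+\gamma^\perp\in K\}$. Boundedness forces $\eta$ to vanish on $\Epar$, and then the density of $\Gamma^\perp$ forces $\eta=0$. So the $c_\eta$ span an $N$-dimensional subspace of $H^1(\Omega;\R)$, and Theorem \ref{PE} finishes the proof.\qed

\smallskip
For the converse we turn each relation in Corollary \ref{rank} into an explicit cochain. Assume $\nu=2$. For a $1$-periodic function $\psi$ on $\R$, put
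$$S_\alpha\psi(\gamma,y)=\sum_{j=0}^{p_\alpha(\gamma)-1}\psi\big(\xi_\alpha(y)-w_\alpha+j\theta_\alpha\big),$$
where $\sum_{j=0}^{p-1}$ means $-\sum_{j=p}^{-1}$ if $p<0$. By (\ref{pq}), the function $s=S_\alpha\psi$ satisfies
\begin{equation}\label{Gcocycle}
s(\gamma+\gamma',y)=s(\gamma,y)+s(\gamma',y+\gamma^\perp).
\end{equation}
For a function $g$ on $\Eperp$ write $\partial g(\gamma,y)=g(y+\gamma^\perp)-g(y)$. For $0<\tau<1$ let $\chi_\tau$ be the $1$-periodic function equal to $1_{[0,\tau)}-\tau$ on $[0,1)$.

\begin{lemma}\label{sturm}
If $S_\alpha\chi_\tau=\partial g$ almost everywhere for a measurable $g$, then $\tau\in\Z+\Z\theta_\alpha$.
\end{lemma}

\pf The function $f=e(g)$ satisfies $f(y+\gamma^\perp)=e(-\tau p_\alpha(\gamma))f(y)$. It is thus invariant under the closure of $\{\gamma^\perp:p_\alpha(\gamma)=0\}$, which is $\xi_\alpha^{-1}(\Z)$ by Lemma \ref{local}(1). So $f$ is a function of $\xi_\alpha(y)\in\R/\Z$. It is an eigenfunction of the rotation by $\theta_\alpha$ with multiplier $e(-\tau)$.\qed

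\begin{prop}\label{flexible}
If $\rk H^1(\Omega)>N$ then some element of $\bigcup_rZ_r(\R)$ is not balanced.
\end{prop}

\pf By Corollary \ref{rank}, $\nu=2$ and there is a non-trivial relation
\begin{equation}\label{relation}
\sum_{\alpha\in I}m_\alpha\,p_\alpha\wedge q_\alpha=0.
\end{equation}
If two of the hyperplanes, $W_\alpha$ and $W_{\alpha'}$, are parallel, we choose the relation with $m_{\alpha'}=1$, $m_\alpha=-1$ and all other coefficients zero. Let $B(t)=t-\lfloor t\rfloor-\frac12$, and put $s=\sum_\alpha m_\alpha S_\alpha B$.

Away from a locally finite family of singular hyperplanes, $s(\gamma,\cdot)$ is locally affine with linear part $y\mapsto b(\gamma,y)$, where
$$b(z,z')=\sum_\alpha m_\alpha\,p_\alpha(z)\,\xi_\alpha(z'^\perp)\qquad(z,z'\in E).$$
By (\ref{pq}) and (\ref{relation}) the bilinear form $b$ is symmetric. It depends on $z'$ only through $z'^\perp$, so $b(z,z')=b(z^\perp,z'^\perp)$. With $\omega(y)=\frac12b(y,y)$, the function
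$$c=s-\partial\omega$$
therefore satisfies (\ref{Gcocycle}), and each $c(\gamma,\cdot)$ is constant on the cells of a locally finite arrangement of singular hyperplanes.

Give the edge of $P(y)$ from $\gamma^\|$ to $\gamma'^\|$ the value $c(\gamma'-\gamma,y+\gamma^\perp)$. Only finitely many vectors $\gamma'-\gamma$ occur. By Lemma \ref{local}(2) and (\ref{Gcocycle}), this defines an element $\bar c$ of some $Z_r(\R)$, and
$$\bar c(\gamma^\|,P(y))=c(\gamma,y)\quad\mbox{whenever }y,\,y+\gamma^\perp\in K.$$
The Birkhoff averages of $B$ over an irrational rotation tend to zero uniformly, and $\omega$ is bounded on $K$. Hence $\bar c$ has mean zero.

Suppose $\bar c$ is balanced. Using Lemma \ref{strict} and restricting to the tilings $P(y)$, we get a measurable $g_0$ on $K$ with $c(\gamma,y)=\partial g_0(\gamma,y)$ for almost every $y$ such that $y$ and $y+\gamma^\perp$ are in $K$. Extend it to $\Eperp$ by setting $g_0(y)=g_0(y+\gamma^\perp)-c(\gamma,y)$ for any $\gamma$ with $y+\gamma^\perp\in K$. By (\ref{Gcocycle}) this is independent of $\gamma$ and gives $c=\partial g_0$ almost everywhere. So with $g=g_0+\omega$ we have
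\begin{equation}\label{sum}
\sum_\alpha m_\alpha S_\alpha B=\partial g.
\end{equation}

In the parallel case, let $\tau$ be the fractional part of $w_{\alpha'}-w_\alpha$. It is not in $\Z+\Z\theta_\alpha$, because the two hyperplanes are in different orbits. As $B(t-\tau)-B(t)=\chi_\tau(t)$, equation (\ref{sum}) reads $S_\alpha\chi_\tau=\partial g$. This contradicts Lemma \ref{sturm}.

Otherwise no two of the $W_\alpha$ are parallel. Fix $\alpha$ with $m_\alpha\neq0$, and note that $l=|I|-1\geqslant1$ by (\ref{relation}). For each $\beta\neq\alpha$ choose $z_\beta\in\Eperp$ with $\xi_\beta(z_\beta)=0$ and $\xi_\alpha(z_\beta)=\frac12$. Apply to (\ref{sum}), in the variable $y$, the product $\Delta$ of the $l$ difference operators $u\mapsto u(\cdot+z_\beta)-u$. This commutes with $\partial$ and kills every $S_\beta B$ with $\beta\neq\alpha$. Since
$$B(t+\tfrac12)-B(t)=\chi_{1/2}(t),\qquad\chi_{1/2}(t+\tfrac12)-\chi_{1/2}(t)=-2\chi_{1/2}(t),$$
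what remains is
$$(-2)^{l-1}m_\alpha\,S_\alpha\chi_{1/2}=\partial(\Delta g).$$
But $\frac12\notin\Z+\Z\theta_\alpha$, so Lemma \ref{sturm} is contradicted again.\qed

\smallskip
Theorem \ref{main} and Propositions \ref{rigid} and \ref{flexible} now give the classification.

\begin{theorem}\label{classification}
Let $\Omega$ be the tiling space of a rational projection pattern with lattice of rank $N$.
\begin{enumerate}
\item If $\rk H^1(\Omega)=N$, which is always the case for $\nu\geqslant3$, then every deformation of $\Omega$ is measurably conjugate to a linear image of $\Omega$, and so has pure point spectrum.
\item If $\rk H^1(\Omega)>N$ then, for every sufficiently large $r$, almost every deformation of range $r$ is weakly mixing.\qed
\end{enumerate}
\end{theorem}

\subsection{Examples}
\begin{example}
Let $\theta\neq\theta'$ be any irrational numbers and $\Gamma=\Z^4$. Project $(p_1,q_1,p_2,q_2)$ to $(\theta p_1+q_1,\theta p_2+q_2)$ in $\Eperp=\R^2$, and use the same formula with $\theta'$ for $\Epar$. Let $K$ be a convex polygon with vertices in $\Z^2$.

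An edge of $K$ with primitive normal $(a,b)$ gives $\xi=ay_1+by_2$, $p=ap_1+bp_2$ and $q=aq_1+bq_2$, and parallel edges give the same orbit of lines. The planes $\{p=q=0\}$ for different normals are transverse, so this is a rational projection pattern with $\nu=2$. We have
$$p\wedge q=a^2\,p_1\wedge q_1+ab\,(p_1\wedge q_2+p_2\wedge q_1)+b^2\,p_2\wedge q_2.$$
These forms are independent for any three directions and dependent for any four. So if the edges of $K$ have at most three directions, every deformation has pure point spectrum. If they have four or more, almost every deformation of large range is weakly mixing. This holds for every irrational $\theta$, including Liouville numbers.
\end{example}

Table \ref{tab} lists the ranks computed in \cite{GHK} for some standard quasicrystal models. All of them fall under case (2) of Theorem \ref{classification}. Those which are substitution tilings can also be approached by the method of \cite{CS2}. The generalised Penrose tilings, however, depend on a real parameter, and the theorem covers every value of it.

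\begin{table}[ht]
\caption{Ranks of the lattice and of the first cohomology.}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Tiling&$d$&$N$&$\rk H^1(\Omega)$\\
\hline
Ammann--Beenker (undecorated)&2&4&5\\
Penrose&2&4&5\\
generalised Penrose&2&4&10\\
T\"ubingen Triangle&2&4&5\\
Socolar (undecorated)&2&4&7\\
\hline
Danzer&3&6&7\\
Ammann--Kramer&3&6&12\\
canonical $D_6$&3&6&7\\
dual canonical $D_6$&3&6&12\\
\hline
\end{tabular}
\end{center}
\end{table}

For cut and project patterns outside the rational class, Theorem \ref{main} still applies, and Lemma \ref{integer} gives a sufficient condition for its second alternative, as in Corollary \ref{window}. We have not decided the alternative for every such pattern.

\section{Appendix: two facts about cocycles}
We give the proofs of the two parts of Lemma \ref{known}.

For part (1), fix $v$. By the mean ergodic theorem,
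$$\frac1m\,c(mv,x)=\frac1m\sum_{j=0}^{m-1}c(v,x-jv)$$
converges in $L^1$. For any $w$, the identity
$$c(mv,x-w)-c(mv,x)=c(w,x-mv)-c(w,x)$$
shows that the limit is invariant under $w$. By ergodicity the limit is constant, and so it is zero. The function $v\mapsto\|c(v,\cdot)\|_1$ is even, subadditive and locally bounded. Writing $v$ as a bounded vector plus integer multiples of the standard basis vectors gives the claim.

For part (2), the maps $(x,t)\mapsto(x-v,t+c(v,x))$ preserve the product of $\mu$ with Lebesgue measure, and so define a group of unitary operators $U_v$ on $L^2(X\times\R)$. Let $\phi$ be the indicator function of $X\times[-L,L]$. The hypothesis gives $\ip{U_v\phi}\phi\geqslant\frac34L$ for all $v$. The closed convex hull of the orbit of $\phi$ has a unique element $\Psi$ of least norm. It is invariant, non-zero and non-negative, and it is integrable by Fatou's lemma.

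The function $x\mapsto\int\Psi(x,t)\,dt$ is invariant, hence almost everywhere equal to a constant $\sigma>0$. Put
$$g(x)=\inf\Big\{s:\int_{-\infty}^s\Psi(x,t)\,dt\geqslant\frac\sigma2\Big\}.$$
The invariance of $\Psi$ gives $g(x-v)=g(x)+c(v,x)$ almost everywhere, for each $v$.

\begin{thebibliography}{FKW01}

\bibitem[AGL88]{AGL} S.~Aubry, C.~Godr\`eche and J.~M.~Luck, {\em Scaling properties of a structure intermediate between quasiperiodic and random}, J. Statist. Phys. {\bf 51} (1988), 1033--1075.

\bibitem[AF07]{AF} A.~Avila and G.~Forni, {\em Weak mixing for interval exchange transformations and translation flows}, Ann. of Math. {\bf 165} (2007), 637--664.

\bibitem[BL04]{BL} M.~Baake and D.~Lenz, {\em Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra}, Ergodic Theory Dynam. Systems {\bf 24} (2004), 1867--1893.

\bibitem[BD91]{BD} D.~Boivin and Y.~Derriennic, {\em The ergodic theorem for additive cocycles of $\Z^d$ or $\R^d$}, Ergodic Theory Dynam. Systems {\bf 11} (1991), 19--39.

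\bibitem[BDM05]{BDM} X.~Bressaud, F.~Durand and A.~Maass, {\em Necessary and sufficient conditions to be an eigenvalue for linearly recurrent dynamical Cantor systems}, J. London Math. Soc. {\bf 72} (2005), 799--816.

\bibitem[BS14]{BS} A.~Bufetov and B.~Solomyak, {\em On the modulus of continuity for spectral measures in substitution dynamics}, Adv. Math. {\bf 260} (2014), 84--129.

\bibitem[CS03]{CS1} A.~Clark and L.~Sadun, {\em When size matters: subshifts and their related tiling spaces}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 1043--1057.

\bibitem[CS06]{CS2} A.~Clark and L.~Sadun, {\em When shape matters: deformations of tiling spaces}, Ergodic Theory Dynam. Systems {\bf 26} (2006), 69--86.

\bibitem[Dw93]{Dwo} S.~Dworkin, {\em Spectral theory and x-ray diffraction}, J. Math. Phys. {\bf 34} (1993), 2965--2967.

\bibitem[FKW01]{FKW} B.~Fayad, A.~Katok and A.~Windsor, {\em Mixed spectrum reparameterizations of linear flows on $\bT^2$}, Mosc. Math. J. {\bf 1} (2001), 521--537.

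\bibitem[FHK02]{FHK} A.~Forrest, J.~Hunton and J.~Kellendonk, {\em Topological invariants for projection method patterns}, Mem. Amer. Math. Soc. {\bf 159} (2002), no.~758.

\bibitem[FKS73]{FKS} H.~Furstenberg, H.~Keynes and L.~Shapiro, {\em Prime flows in topological dynamics}, Israel J. Math. {\bf 14} (1973), 26--38.

\bibitem[GHK13]{GHK} F.~G\"ahler, J.~Hunton and J.~Kellendonk, {\em Integral cohomology of rational projection method patterns}, Algebr. Geom. Topol. {\bf 13} (2013), 1661--1708.

\bibitem[GP06]{GP} M.~Guenais and F.~Parreau, {\em Valeurs propres de transformations li\'ees aux rotations irrationnelles et aux fonctions en escalier}, arXiv:math/0605250.

\bibitem[Ke08]{Kel} J.~Kellendonk, {\em Pattern equivariant functions, deformations and equivalence of tiling spaces}, Ergodic Theory Dynam. Systems {\bf 28} (2008), 1153--1176.

\bibitem[KP06]{KP} J.~Kellendonk and I.~Putnam, {\em The Ruelle--Sullivan map for actions of $\R^n$}, Math. Ann. {\bf 334} (2006), 693--711.

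\bibitem[KS14]{KS1} J.~Kellendonk and L.~Sadun, {\em Meyer sets, topological eigenvalues, and Cantor fiber bundles}, J. London Math. Soc. {\bf 89} (2014), 114--130.

\bibitem[KS17]{KS2} J.~Kellendonk and L.~Sadun, {\em Conjugacies of model sets}, Discrete Contin. Dyn. Syst. {\bf 37} (2017), 3805--3830.

\bibitem[MS80]{MS} C.~C.~Moore and K.~Schmidt, {\em Coboundaries and homomorphisms for non-singular actions and a problem of H.~Helson}, Proc. London Math. Soc. {\bf 40} (1980), 443--475.

\bibitem[Pe73]{Pet} K.~Petersen, {\em On a series of cosecants related to a problem in ergodic theory}, Compositio Math. {\bf 26} (1973), 313--317.

\bibitem[Sa07]{Sad} L.~Sadun, {\em Pattern-equivariant cohomology with integer coefficients}, Ergodic Theory Dynam. Systems {\bf 27} (2007), 1991--1998.

\bibitem[SW03]{SW} L.~Sadun and R.~F.~Williams, {\em Tiling spaces are Cantor set fiber bundles}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 307--316.

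\bibitem[Sc00]{Schl} M.~Schlottmann, {\em Generalized model sets and dynamical systems}, in Directions in Mathematical Quasicrystals, CRM Monogr. Ser. {\bf 13}, Amer. Math. Soc., 2000, 143--159.

\bibitem[Sc77]{Sch} K.~Schmidt, {\em Cocycles on ergodic transformation groups}, Macmillan Lectures in Mathematics {\bf 1}, Delhi, 1977.

\bibitem[ST24]{ST} B.~Solomyak and R.~Trevi\~no, {\em Spectral cocycle for substitution tilings}, Ergodic Theory Dynam. Systems {\bf 44} (2024).

\bibitem[Tr20]{Tre} R.~Trevi\~no, {\em Quantitative weak mixing for random substitution tilings}, arXiv:2006.16980.

\end{thebibliography}
\end{document}
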